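\documentclass[oneside,a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \Q {\mathbb{Q}}
\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}

\title[The invariant measure at low disorder]{A short proof of the low
disorder expansion of the invariant measure for ballistic random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider a nearest neighbor random walk on $\Z^d$ whose jump
probabilities are an i.i.d.\ perturbation, of size $\epsilon$, of a
deterministic kernel. When the mean local drift is at least $\epsilon$,
Campos and Ram\'\i rez expanded to first order the finite dimensional
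marginals of the invariant measure of the environmental process, with an
error $O(\epsilon^{2-\eta})$ for every $\eta>0$. We give a short and
elementary proof of their theorem, the same in all dimensions, which
yields the error $O(\epsilon^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Campos and Ram\'\i rez \cite{CR17} found the first order correction, in
the strength of the disorder, to the invariant measure of the environment
seen from a ballistic random walk. Here we give a short proof of their
theorem, which also improves its error term.

Let $d\ge1$, let $V$ be the set of the $2d$ unit vectors of $\Z^d$, and
let $\mathcal P$ be the simplex of probability vectors indexed by $V$. An
{\it environment} is a point $\omega\in\mathcal P^{\Z^d}$. Under the
{\it quenched law} $P_{x,\omega}$, the Markov chain $\{X_n:n\ge0\}$ starts
at $x$ and moves from $y$ to $y+e$ with probability $\omega(y,e)$. The
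environment has a law $\P$ under which the vectors $\omega(x)$ are i.i.d.,
with all entries bounded below by a constant $\kappa>0$. The
{\it annealed law} is $P_0:=\int P_{0,\omega}\,d\P$. With
$\theta_x\omega:=\omega(x+\cdot)$, the {\it environmental process} is
$\bar\omega_n:=\theta_{X_n}\omega$. If the law of $\bar\omega_n$ under
$P_0$ has a weak limit $\Q$, we call it the {\it limiting invariant
measure}. For $B\subset\Z^d$, the marginals of $\P$ and $\Q$ on
$\mathcal P^B$ are written $\P_B$ and $\Q_B$.

Low disorder means that, for some $p_0\in\mathcal P$ and
$\epsilon\in(0,1]$,
\begin{equation}
\label{low}
|\omega(x,e)-p_0(e)|\le\epsilon\quad\text{for all }x\in\Z^d,\ e\in V,
\qquad\P\text{-a.s.}
\end{equation}
Put
$$
p_\epsilon(e):=\E[\omega(0,e)],\qquad
\bar\xi(x,e):=\frac{\omega(x,e)-p_\epsilon(e)}{\epsilon},\qquad
\lambda:=p_\epsilon(e_1)-p_\epsilon(-e_1).
$$
Thus $\lambda$ is the mean of $d(0,\omega)\cdot e_1$, where
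$d(x,\omega):=\sum_e\omega(x,e)e$ is the local drift. The local drift
condition {\bf (LD)} of \cite{CR17} consists of (\ref{low}) and
$\lambda\ge\epsilon$. Let $\{S_n:n\ge0\}$ be the homogeneous walk started
at $0$ with step law $p_\epsilon$. It is transient when $\lambda>0$, and
in the notation of \cite{CR17} we set
$$
J_{p^*_\epsilon}(x):=\sum_{n\ge0}\bigl(P(S_n=-x)-P(S_n=0)\bigr).
$$

\begin{theo}
\label{theorem1}
Let $B\subset\Z^d$ be finite. There are constants $c_1=c_1(d,\kappa,B)$
and $\epsilon_0=\epsilon_0(d,\kappa)>0$ with the following properties.
\begin{itemize}
\item[(i)] If (\ref{low}) holds, $\lambda>0$ and $\Q$ exists, then $\Q_B$
is absolutely continuous with respect to $\P_B$, and $\P$-a.s.
$$
\frac{d\Q_B}{d\P_B}=1+\epsilon\sum_{z\in B}\sum_{e\in V}
\bar\xi(z,e)J_{p^*_\epsilon}(z+e)+R,
\qquad |R|\le c_1\Bigl(\epsilon^2+\frac{\epsilon^3}{\lambda}\Bigr).
$$
In particular, $|R|\le2c_1\epsilon^2$ under {\bf (LD)}.
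\item[(ii)] If {\bf (LD)} holds and $\epsilon\le\epsilon_0$, then $\Q$
exists.
\end{itemize}
\end{theo}

Since $\epsilon^2\le\epsilon^{2-\eta}$, this contains Theorem 1 of
\cite{CR17}. Part (i) is the expansion itself, and its proof uses no
outside result. Part (ii) is known, and is how $\Q$ is defined in
\cite{CR17}; for completeness we recall how it follows from the work of
Sznitman and Zerner \cite{SZ99}. As in \cite{CR17}, the case $B=\{0\}$
gives an expansion of the velocity.

\begin{corollary}
\label{corollary1}
If {\bf (LD)} holds and $\epsilon\le\epsilon_0$, then
$v:=\lim_n X_n/n$ satisfies
$$
v=\E[d(0,\omega)]+\epsilon^2\sum_{e,e'\in V}
\E[\bar\xi(0,e)\bar\xi(0,e')]\,J_{p^*_\epsilon}(e')\,e+O(\epsilon^3),
$$
with an implicit constant depending only on $d$ and $\kappa$.
\end{corollary}

This is Sabot's expansion \cite[Theorem 1]{Sa04}, with $O(\epsilon^3)$ in
place of $O(\epsilon^{3-\eta})$. He obtained finer estimates when $p_0$
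has a drift, and anticipated an improvement when it has none
\cite[Remarks 2 and 4]{Sa04}. Note also that the remainder in
Theorem \ref{theorem1} is $o(\epsilon)$ as soon as $\epsilon\to0$ and
$\lambda/\epsilon^2\to\infty$. This bears on the question, raised in
\cite[Section 4]{R16}, of how far {\bf (LD)} can be relaxed. For velocity
estimates at small drift, see \cite{LRSS17}.

The only earlier proof we know is that of \cite{CR17}. It expands to
second order a Green function perturbed at several sites, and passes to
Kalikow's auxiliary walk \cite{K81} under a tilted measure. It then
appeals to the proof of Lemma 3 of \cite{Sa04}, where the Green function
of that walk is expanded in a series and estimated through a symmetric
walk with killing.

We keep several ideas from these works. The approximation of $\Q$ by
geometric time averages comes from \cite{CR17}, following \cite{Sa04}.
Lemma \ref{onesite} below is a variant of \cite[Lemma 1]{Sa04}, and rests
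on a ratio formula that goes back to \cite{K81}. The gain of a factor
$\epsilon$ from averaging over one site, also in the presence of a weight,
is the mechanism of \cite[Lemmas 2 and 3]{Sa04}.

The simplification comes from observing that this gain holds for
{\it signed} combinations of Green functions, and hence directly for
their gradients. The resolvent identity then becomes a single inequality
in an exponentially weighted supremum norm, and we apply that inequality
twice. The auxiliary walk, the series and the second order expansions are
no longer needed. The one analytic estimate left concerns the homogeneous
walk, and follows from the Cauchy--Schwarz inequality.

Section \ref{abel} writes $\Q$ as a limit of measures with explicit
densities. Section \ref{green} contains two deterministic lemmas on Green
functions, and Section \ref{weighted} the averaging estimate. Theorem
\ref{theorem1} and Corollary \ref{corollary1} are proved in Sections
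\ref{proof} and \ref{end}.

\section{Invariant measure as an Abel limit}
\label{abel}

From now on we assume (\ref{low}) and $\lambda>0$, and write
$p:=p_\epsilon$. All environments take their values in the compact convex
set
$$
\mathcal K:=\{q\in\mathcal P:\ q(e)\ge\kappa\text{ and }
|q(e)-p_0(e)|\le\epsilon\text{ for all }e\in V\},
$$
which carries the law of $\omega(0)$ and therefore contains $p$. For
$q,q'\in\mathcal K$,
\begin{equation}
\label{close}
|q'(e)-q(e)|\le2\epsilon\qquad\text{and}\qquad
q'(e)\le\exp(2\epsilon/\kappa)\,q(e).
\end{equation}
We fix $\delta\in(0,1)$ until the end of the proof. Constants denoted by
$C$ depend only on $d$ and $\kappa$, and in particular not on $\delta$.
Define
$$
g^\omega(x,y):=\sum_{n\ge0}\delta^nP_{x,\omega}(X_n=y),\qquad
\rho^\omega(y):=(1-\delta)\sum_{x\in\Z^d}g^\omega(x,y).
$$
We usually omit $\omega$. Both functions are positive. For fixed $\delta$
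they are bounded uniformly in $\omega$, since at most $(2n+1)^d$ starting
points can reach $y$ in $n$ steps.

\begin{lemma}
\label{density}
We have $\E[\rho(y)]=1$ for every $y$. If $\Q$ exists, then
$\E[\rho(0)f]\to\int f\,d\Q$ as $\delta\to1$, for every continuous
function $f$ of the environment.
\end{lemma}

\begin{proof}
By translation invariance,
$$
\E[\rho(0)f]=(1-\delta)\sum_{x}\E[g(0,x)f(\theta_x\omega)]
=(1-\delta)\sum_{n\ge0}\delta^nE_0[f(\bar\omega_n)].
$$
Taking $f=1$ gives $\E[\rho(y)]=\E[\rho(0)]=1$. The second claim holds
because the Abel means of a convergent sequence converge to its limit.
\end{proof}

\section{Green function estimates}
\label{green}

In this section we bound the effect of one site on the Green function, and
the gradient of the Green function of the homogeneous walk. Let $T_y$ be
the first time $n\ge0$ with $X_n=y$, and let
$H(x,y):=E_{x,\omega}[\delta^{T_y}]$. Then
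\begin{equation}
\label{hit}
g(x,y)=H(x,y)\,g(y,y),\qquad\text{and $H(x,y)$ does not depend on
$\omega(y)$.}
\end{equation}
We use the centered gradient
\begin{equation}
\label{grad}
\begin{split}
\nabla_eg(z,y)&:=\delta g(z+e,y)-\delta\sum_{e'\in V}\omega(z,e')g(z+e',y)\\
&\phantom{:}=\delta g(z+e,y)+1_{\{y=z\}}-g(z,y).
\end{split}
\end{equation}
Suppose that $\omega$ and $\omega'$ differ at finitely many sites, and
denote their transition matrices by $\Pi,\Pi'$ and their Green functions
by $g,g'$. Since $\omega'(w)-\omega(w)$ has sum zero, the resolvent
identity $g'-g=\delta g'(\Pi'-\Pi)g$ reads
\begin{equation}
\label{resolvent}
g'(x,y)=g(x,y)+\sum_{w\in\Z^d}\sum_{e\in V}
g'(x,w)\bigl(\omega'(w,e)-\omega(w,e)\bigr)\nabla_eg(w,y).
\end{equation}

\begin{lemma}
\label{onesite}
Let $x,y,z\in\Z^d$ and $e\in V$. In every environment,
\begin{equation}
\label{gradbound}
|\nabla_eg(z,y)|\le\frac1\kappa\,\frac{g(z,y)}{g(z,z)}.
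\end{equation}
If $\omega$ and $\omega'$ differ only at $z$, then
$g^{\omega'}(x,y)\le\exp(4\epsilon/\kappa)\,g^\omega(x,y)$.
\end{lemma}

\begin{proof}
Let $g_z(x,y):=E_{x,\omega}\bigl[\sum_{n<T_z}\delta^n1_{\{X_n=y\}}\bigr]$.
By the strong Markov property,
\begin{equation}
\label{split}
g(x,y)=g_z(x,y)+H(x,z)\,g(z,y).
\end{equation}
Inserting this in (\ref{grad}) gives $\nabla_eg(z,y)=a_e-b_e\,g(z,y)$,
where
$$
a_e:=1_{\{y=z\}}+\delta g_z(z+e,y)\ge0,\qquad
b_e:=1-\delta H(z+e,z)>0.
$$
As $\sum_e\omega(z,e)\nabla_eg(z,y)=0$, we obtain
\begin{equation}
\label{ratio}
g(z,y)=\frac{\sum_e\omega(z,e)a_e}{\sum_e\omega(z,e)b_e}.
\end{equation}
For $y=z$ we have $a_e=1$, so the denominator equals $1/g(z,z)$. Hence the
nonnegative quantities $a_e$ and $b_e\,g(z,y)$ both have mean
$g(z,y)/g(z,z)$ under $\omega(z,\cdot)$. Each is at most $1/\kappa$ times
this mean, which proves (\ref{gradbound}).

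None of $g_z$, $H(\cdot,z)$, $a_e$, $b_e$ depends on $\omega(z)$. The
second claim therefore follows from (\ref{close}), (\ref{ratio}) and
(\ref{split}).
\end{proof}

Let $G$ be the function $g$ in the constant environment $p$, and let
$$
\phi(x):=\exp(\lambda\,x\cdot e_1/4).
$$

\begin{lemma}
\label{homogeneous}
For all $y,z\in\Z^d$ and $e\in V$,
\begin{gather}
\label{hom1}
G(z,y)\le\phi(y-z)\,G(0,0),\qquad |\nabla_eG(z,y)|\le1/\kappa,\\
\label{hom2}
\sum_{w\in\Z^d}\phi(w-y)\,|\nabla_eG(w,y)|\le C/\lambda .
\end{gather}
\end{lemma}

\begin{proof}
From $\exp t\le1+t+t^2$ for $|t|\le1$ we get
$E[\phi(-S_1)^2]\le1-\lambda^2/4$. In particular $\phi(-S_n)$ is a
supermartingale, so $S$ ever visits $y-z$ with probability at most
$\phi(y-z)$. With (\ref{hit}) this gives the first bound in (\ref{hom1}).
The second follows from (\ref{gradbound}), since $G(z,y)\le G(y,y)=G(z,z)$.

For (\ref{hom2}) we may take $y=0$. Let $N_n$ be the number of steps equal
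to $e$ among the first $n$ steps of $S$. By the usual exchangeability
argument,
$$
p(e)\,P(e+S_{n-1}=-w)=P(S_1=e,\ S_n=-w)=E\bigl[N_n/n;\ S_n=-w\bigr].
$$
The first line of (\ref{grad}) thus becomes
$$
\nabla_eG(w,0)=\sum_{n\ge1}\delta^n\,
E\Bigl[\frac{N_n}{np(e)}-1;\ S_n=-w\Bigr].
$$
Since $N_n$ is binomial, $N_n/(np(e))$ has mean $1$ and variance at most
$1/(\kappa n)$. By the Cauchy--Schwarz inequality, the sum in (\ref{hom2})
is at most
\[
\sum_{n\ge1}E\Bigl[\Bigl|\frac{N_n}{np(e)}-1\Bigr|\,\phi(-S_n)\Bigr]
\le\sum_{n\ge1}\frac{\exp(-\lambda^2n/8)}{\sqrt{\kappa n}}
\le\frac{\sqrt{8\pi/\kappa}}{\lambda}.\qedhere
\]
\end{proof}

\section{Weighted averages of the Green function}
\label{weighted}

Here we show that, on average against a slowly varying weight, the
gradient of the random Green function is close to that of $G$.

Call a positive measurable function of the environment {\it $k$-regular}
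if changing the environment at any one site multiplies it by a factor
between $\exp(-4k\epsilon/\kappa)$ and $\exp(4k\epsilon/\kappa)$. By Lemma
\ref{onesite}, $g(x,y)$ and $\rho(y)$ are $1$-regular. The product and the
quotient of a $k$-regular and an $l$-regular function are
$(k+l)$-regular.

Randomness enters through the following remark. Let $F$ be a bounded
function of the environment, of any sign. Suppose that changing
$\omega(w)$ multiplies $F$ by a factor between $\exp(-12\epsilon/\kappa)$
and $\exp(12\epsilon/\kappa)$. Then
\begin{equation}
\label{cov}
\bigl|\E[F\,\bar\xi(w,e)]\bigr|\le C\epsilon\,\E|F|.
\end{equation}
Indeed, let $F_0$ be the value of $F$ when $\omega(w)$ is replaced by $p$.
Then $\E[F_0\,\bar\xi(w,e)]=0$ by independence, while
$|F-F_0|\le C\epsilon|F|$ and $|\bar\xi|\le2$.

For $\Lambda\subset\Z^d$, let $g^\Lambda$ and $\rho^\Lambda$ be the
functions $g$ and $\rho$ in the environment equal to $\omega$ on $\Lambda$
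and to $p$ elsewhere.

\begin{proposition}
\label{average}
There is $c_2=c_2(d,\kappa)>0$ such that the following holds whenever
$\epsilon^2\le c_2\lambda$. For every bounded $1$-regular $W$, every
$\Lambda\subset\Z^d$, and all $z\notin\Lambda$, $y\in\Z^d$ and $e\in V$,
$$
\bigl|\E[W\,\nabla_eg^\Lambda(z,y)]-\E[W]\,\nabla_eG(z,y)\bigr|
\le C\,\frac{\epsilon^2}{\lambda}\,\phi(y-z)\,\E[W].
$$
\end{proposition}

\begin{proof}
If $\Lambda_n\uparrow\Lambda$, then $g^{\Lambda_n}\to g^\Lambda$ pointwise
and boundedly, so we may assume that $\Lambda$ is finite. In this proof we
write $g$ for $g^\Lambda$ and $H$ for the corresponding function in
(\ref{hit}). For $u:\Z^d\to\R$ let
$$
\|u\|:=\sup_{y}\frac{|u(y)|}{\phi(y-z)}.
$$

{\it Step 1: the basic inequality.} Let $Z$ be bounded and $2$-regular,
and let $\mu:\Z^d\to\R$ be deterministic and finitely supported. Write
$\mu g(y):=\sum_x\mu(x)g(x,y)$ and $F(y):=Z\,\mu g(y)$. We claim that the
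function $y\mapsto\E|F(y)|$ has finite norm, and that
\begin{equation}
\label{basic}
\bigl\|\,\E[F]-\E[Z]\,\mu G\,\bigr\|\le
c_3\,\frac{\epsilon^2}{\lambda}\,\bigl\|\,\E|F|\,\bigr\|,
\qquad c_3=c_3(d,\kappa).
\end{equation}
By (\ref{resolvent}),
\begin{equation}
\label{forward}
F(y)=Z\,\mu G(y)+\epsilon\sum_{w\in\Lambda}\sum_{e'\in V}
F(w)\,\bar\xi(w,e')\,\nabla_{e'}G(w,y).
\end{equation}
So $F$ is a finite linear combination, with bounded coefficients, of the
functions $G(x,\cdot)$. These have finite norm by (\ref{hom1}), and hence
so does $\E|F|$. Next, by (\ref{hit}),
$$
F(w)=Z\,g(w,w)\cdot\sum_x\mu(x)H(x,w).
$$
Here $Z\,g(w,w)$ is $3$-regular and the sum does not depend on
$\omega(w)$. Thus (\ref{cov}) applies, and
$$
\bigl|\E[F(w)\bar\xi(w,e')]\bigr|\le C\epsilon\,\E|F(w)|
\le C\epsilon\,\bigl\|\,\E|F|\,\bigr\|\,\phi(y-z)\,\phi(w-y).
$$
Taking expectations in (\ref{forward}) and using (\ref{hom2}) proves
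(\ref{basic}). We set $c_2:=1/(4c_3)$.

{\it Step 2: an a priori bound.} Take $Z=W/g(z,z)$, which is bounded
because $g(z,z)\ge1$, and $\mu=1_{\{z\}}$. Then $F>0$. Put
$$
u(y):=\E[F(y)]=\E\Bigl[W\,\frac{g(z,y)}{g(z,z)}\Bigr],\qquad
m:=\E[Z]\,G(0,0).
$$
By (\ref{basic}) and (\ref{hom1}), $\|u\|\le m+\|u\|/4$. Evaluating
(\ref{basic}) at $y=z$, where $u(z)=\E[W]$, gives $m\le\E[W]+\|u\|/4$.
Since $\|u\|$ is finite, $\|u\|\le2\E[W]$.

{\it Step 3: the gradient.} Take $Z=W$ and
$\mu=\delta1_{\{z+e\}}-\delta\sum_{e'}p(e')1_{\{z+e'\}}$. As
$z\notin\Lambda$, the environment at $z$ is $p$, so that
$\mu g=\nabla_eg(z,\cdot)$ and $\mu G=\nabla_eG(z,\cdot)$. By
(\ref{gradbound}) we have $\E|F|\le u/\kappa$, and so
$\|\,\E|F|\,\|\le2\E[W]/\kappa$. Now (\ref{basic}) is the stated bound.
\end{proof}

\section{Proof of Theorem \ref{theorem1}}
\label{proof}

In this section the constants implicit in $O(\cdot)$ depend only on $d$,
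$\kappa$ and $B$.

\subsection*{The expansion}
For $\sigma\in\mathcal K^B$, let $\rho^\sigma$ be the function $\rho$ in
the environment equal to $\sigma$ on $B$ and to $\omega$ elsewhere. Put
$$
h_\delta(\sigma):=\E[\rho^\sigma(0)],\qquad
L_\delta(\sigma):=\sum_{z\in B}\sum_{e\in V}
\bigl(\sigma(z,e)-p(e)\bigr)\nabla_eG(z,0).
$$
By independence, $h_\delta(\omega|_B)$ is the conditional expectation of
$\rho(0)$ given $\omega|_B$. We claim that
\begin{equation}
\label{claim}
|h_\delta-1-L_\delta|\le r:=c_1\bigl(\epsilon^2+\epsilon^3/\lambda\bigr)
\qquad\text{on }\mathcal K^B,
\end{equation}
for a suitable $c_1=c_1(d,\kappa,B)$.

Changing the sites of $B$ one at a time, we see from Lemmas
\ref{density} and \ref{onesite} that
\begin{equation}
\label{rough}
\E[\rho^\sigma(z)]=1+O(\epsilon)\qquad\text{for all }z\in\Z^d.
\end{equation}
Also $L_\delta=O(\epsilon)$ by (\ref{hom1}). This proves (\ref{claim})
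when $\epsilon^2>c_2\lambda$, since then $\epsilon^3/\lambda>c_2\epsilon$.

Suppose now that $\epsilon^2\le c_2\lambda$, and let
$\Lambda:=\Z^d\setminus B$. Summing (\ref{resolvent}) over $x$ gives
$$
\rho^\sigma(0)=\rho^\Lambda(0)+\sum_{z\in B}\sum_{e\in V}
\bigl(\sigma(z,e)-p(e)\bigr)\,\rho^\sigma(z)\,\nabla_eg^\Lambda(z,0).
$$
The weight $W=\rho^\sigma(z)$ is bounded and $1$-regular. By Proposition
\ref{average}, (\ref{rough}) and (\ref{hom1}),
$$
\E[\rho^\sigma(z)\nabla_eg^\Lambda(z,0)]=\nabla_eG(z,0)
+O(\epsilon+\epsilon^2/\lambda),\qquad z\in B.
$$
Therefore
$$
h_\delta(\sigma)=\E[\rho^\Lambda(0)]+L_\delta(\sigma)
+O(\epsilon^2+\epsilon^3/\lambda).
$$
Under $\P_B$, the function $h_\delta$ has mean $1$ and $L_\delta$ has mean
$0$. Integrating the last display thus shows that
$\E[\rho^\Lambda(0)]=1+O(\epsilon^2+\epsilon^3/\lambda)$, and
(\ref{claim}) follows.

It remains to let $\delta\to1$. Since $\sigma(z)-p$ has sum zero, we may
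replace $\nabla_eG(z,0)$ by $\delta(G(z+e,0)-G(0,0))$ in the definition of
$L_\delta$. As $S$ is transient, $L_\delta$ converges uniformly to
$$
L(\sigma):=\sum_{z\in B}\sum_{e\in V}
\bigl(\sigma(z,e)-p(e)\bigr)J_{p^*_\epsilon}(z+e).
$$
By Lemma \ref{density} and (\ref{claim}), every continuous $f\ge0$ on
$\mathcal P^B$ satisfies
$$
\int f\,(1+L-r)\,d\P_B\le\int f\,d\Q_B\le\int f\,(1+L+r)\,d\P_B .
$$
Hence $(1+L-r)\P_B\le\Q_B\le(1+L+r)\P_B$ as measures. This proves (i).

\subsection*{Existence of $\Q$}
For a connected set $U\subsetneq\Z^d$ containing $0$ and for $x\in U$, let
$n_U(x)$ be the $P_{0,\omega}$-expected number of visits to $x$ before the
walk leaves $U$. {\it Kalikow's condition} in direction $e_1$ is
$$
\inf_{U,\,x\in U}\frac{\E[n_U(x)\,d(x,\omega)\cdot e_1]}{\E[n_U(x)]}>0 .
$$
Sznitman and Zerner \cite{SZ99} proved that, in a uniformly elliptic
i.i.d.\ environment satisfying this condition, $X_n/n$ converges
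$P_0$-a.s.\ to a constant, and the law of $\bar\omega_n$ under $P_0$
converges weakly to an invariant measure (their Theorem 3.1).

We check the condition as in \cite{Sa04}. We have
$n_U(x)=a/\sum_e\omega(x,e)b_e$, where $a$ is the probability of reaching
$x$ from $0$ before leaving $U$, and $1-b_e$ is the same probability from
$x+e$. Neither depends on $\omega(x)$, and $n_U(x)$ is bounded by
ellipticity. By (\ref{close}), inequality (\ref{cov}) applies to
$F=n_U(x)$ at the site $x$. The ratio above is therefore at least
$\lambda-C\epsilon^2$, which is positive under {\bf (LD)} for small
$\epsilon$. This proves (ii). \qed

\section{Proof of Corollary \ref{corollary1}}
\label{end}

The velocity exists by the result of \cite{SZ99} just quoted. Since
$E_0[X_n]=\sum_{i<n}E_0[d(0,\bar\omega_i)]$, bounded convergence gives
$$
v=\int d(0,\omega)\,d\Q
=\E[d(0,\omega)]+\epsilon\sum_{e\in V}e\int\bar\xi(0,e)\,d\Q .
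$$
Now insert the density given by Theorem \ref{theorem1} for $B=\{0\}$.
\qed

\begin{thebibliography}{LRSS17}

\bibitem[CR17]{CR17} D. Campos and A. F. Ram\'\i rez.
{\it Asymptotic expansion of the invariant measure for ballistic random
walk in the low disorder regime.} Ann. Probab. 45 (2017), 4675--4699.
Our references are to the November 2015 version, arXiv:1511.02945.

\bibitem[K81]{K81} S. A. Kalikow.
{\it Generalized random walk in a random environment.}
Ann. Probab. 9 (1981), 753--768.

\bibitem[LRSS17]{LRSS17} C. Laurent, A. F. Ram\'\i rez, C. Sabot and
S. Saglietti. {\it Velocity estimates for symmetric random walks at low
ballistic disorder.} arXiv:1701.06308 (2017).

\bibitem[R16]{R16} A. F. Ram\'\i rez.
{\it Random walk in the low disorder ballistic regime.}
arXiv:1602.06292 (2016).

\bibitem[Sa04]{Sa04} C. Sabot.
{\it Ballistic random walks in random environment at low disorder.}
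Ann. Probab. 32 (2004), 2996--3023.

\bibitem[SZ99]{SZ99} A.-S. Sznitman and M. Zerner.
{\it A law of large numbers for random walks in random environment.}
Ann. Probab. 27 (1999), 1851--1869.

\end{thebibliography}

\end{document}
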